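# Backdoor-Treewidth for CSP Beyond Finite Languages

Claude

*Autonomous unpublished manuscript*

## Abstract

Ganian, Ramanujan and Szeider proved that CSP is fixed-parameter tractable when parameterized by backdoor-treewidth with respect to a finite tractable language. For infinite languages, even finding a small backdoor is W[2]-hard. We show that this barrier can be bypassed: the theorem holds for every language, finite or infinite, with a constant, semilattice, near-unanimity or coset polymorphism. In particular, it holds for every tractable Boolean language. Our algorithms solve the instance without finding the backdoor. For finite languages we also obtain a single-exponential running time, which is optimal under the Exponential Time Hypothesis.

## 1 Introduction

An instance of the Constraint Satisfaction Problem (CSP) consists of variables and of constraints, each listing the value combinations allowed for some of the variables. Two kinds of restrictions are known to make the problem tractable. One bounds the *treewidth* of the instance [14]. The other confines the relations to a *constraint language* $\Gamma$. The tractable languages were classified by Schaefer [22] for the Boolean domain, and by Bulatov [3] and Zhuk [24] for all finite domains.

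A *strong backdoor* [23] is a set of variables whose every assignment leaves an instance of $\mathrm{CSP}(\Gamma)$. Ganian, Ramanujan and Szeider [15] joined the two kinds of restrictions by measuring a backdoor by the treewidth of its torso. They proved that CSP is fixed-parameter tractable (FPT) in the resulting parameter, *backdoor-treewidth*, whenever $\Gamma$ is tractable and finite.

Finiteness is a severe restriction, since a constraint of large arity then forces large backdoor-treewidth by itself. Consider the single constraint $x_1\le\dots\le x_r$ on Boolean variables, which has $r+1$ tuples. Its backdoor-treewidth is $0$ with respect to the language of all relations closed under minimum. It is at least $r-p-1$ with respect to any language of maximum arity $p$.

Finiteness is regarded as necessary in [15] because backdoors into infinite languages are hard to find. Indeed, detecting a backdoor of size $k$ is W[2]-hard already for the Boolean relations closed under minimum, under majority, or under $x+y+z$ [6, 17]. This hardness concerns finding the backdoor, however, and leaves open the complexity of solving the instance.

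### 1.1 Our Results

Throughout, the domain is fixed and finite, constraints are explicit lists of tuples, and $n$ is the size of the instance. Hidden constants may depend on $\Gamma$.

**Theorem 1.** *Let $\Gamma$ be a finite or infinite language with a constant, semilattice, near-unanimity or coset polymorphism. Then CSP can be solved in time $2^{2^{O(k^2)}}n^{O(1)}$, where $k$ is the backdoor-treewidth with respect to $\Gamma$.*

No bound on the arity is assumed, and neither $k$ nor a backdoor is part of the input. To our knowledge, the semilattice, near-unanimity and coset cases are new even for the larger parameter backdoor *size*. On the Boolean domain we obtain a complete classification.

**Corollary 1.** *Let $\Gamma$ be any Boolean language. Then CSP parameterized by backdoor-treewidth with respect to $\Gamma$ is FPT if and only if $\Gamma$ is tractable.*

We also strengthen the theorem of [15] in its own setting. The running time obtained there depends on $k$ through Courcelle's theorem and the sizes of forbidden minors.

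**Theorem 2.** *Let $\Gamma$ be a finite tractable language. Then CSP can be solved in time $2^{O(k)}n^{O(1)}$, where $k$ is the backdoor-treewidth with respect to $\Gamma$.*

The set of all variables is always a backdoor. So on domains with at least two elements, time $2^{o(k)}n^{O(1)}$ would contradict the Exponential Time Hypothesis.

The proofs have four parts.

**(a)** We reduce solving CSP with an unknown backdoor of small width to solving it with an unknown backdoor of small size (Section 3).

**(b)** An unknown backdoor of size $\ell$ cuts each constraint into at most $|D|^\ell$ classes, where $D$ is the domain. For semilattice and coset operations, we show how to branch so that every branch eliminates a class, although the classes remain unknown (Section 4).

**(c)** For near-unanimity operations, we compute a second backdoor of size $O(\ell\log n)$, which is too large for branching. The unknown backdoor guarantees that the projections of solution sets onto the second one have short descriptions, and we compute these (Section 5).

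**(d)** We treat constant polymorphisms and finite languages through a retraction of the domain (Section 6).

### 1.2 Related Work

The closest work is [15], which was later adapted to CNF formulas [16]. Dreier, Ordyniak and Szeider [10] studied the related parameter backdoor depth for finite languages. Backdoors into classes defined by polymorphisms were studied by Carbonnel et al. [6] and Gaspers et al. [17], whose FPT algorithms take the arity as an additional parameter. Backdoors *into* bounded treewidth (see [9] for recent progress) are a different notion.

Algorithms that may solve an instance without exhibiting a backdoor are called *permissive* by Gaspers and Szeider [18]. Fomin et al. [13] gave such algorithms for SAT.

The graph analogue of backdoor-treewidth is $\mathcal H$-treewidth [11]. Agrawal et al. [1] used unbreakability to pass from this parameter to modulator size. Part (a) follows their idea, using the decomposition of Cygan et al. [8]. The recursion behind Theorem 2 adapts the $\mathcal H$-treewidth approximation of Jansen, de Kroon and Włodarczyk [19]. Part (c) uses the consistency technique of [12, 20] and, as in [4], adds constraints one at a time to a compact description. Our main technical contribution lies in parts (b) and (c).

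## 2 Preliminaries

### 2.1 Constraint Satisfaction

Let $D$ be the domain and $d=|D|$. A *constraint* $(S,R)$ consists of a set $S$ of variables, its *scope*, and a set $R\subseteq D^S$ of *tuples*. An *instance* $I$ is a finite set of constraints, and $V$ denotes its set of variables. A *solution* is an assignment in $D^V$ whose restriction to each scope is a tuple of that constraint.

A *language* $\Gamma$ is a set of relations over $D$. We assume that it contains both nullary relations, which can only decrease the parameter. A *$\Gamma$-constraint* is obtained by applying a relation of $\Gamma$ to a sequence of variables, and $\mathrm{CSP}(\Gamma)$ is CSP restricted to such constraints. As in [15], $\Gamma$ is *tractable* if $\mathrm{CSP}(\Gamma')$ is in P for every finite $\Gamma'\subseteq\Gamma$.

For $X\subseteq V$ and $\alpha\in D^{X\cap S}$, let $R[\alpha]$ be the set of tuples of $R$ that extend $\alpha$. Its projection to $S\setminus X$ is a *residual* of $(S,R)$ under $X$. The set $X$ is a *strong backdoor into $\mathrm{CSP}(\Gamma)$* if all residuals under $X$ are $\Gamma$-constraints. The nonempty sets $R[\alpha]$ are the *classes* of $R$ with respect to $X$.

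### 2.2 Polymorphisms

Operations on $D$ act on tuples coordinatewise. An operation $f$ is a *polymorphism* of $\Gamma$ if every relation of $\Gamma$ is closed under $f$. We consider four kinds.

- A *constant* operation is a constant map $D\to D$.
- A *semilattice* operation is binary, associative, commutative and idempotent.
- A *near-unanimity* operation has arity $m+1\ge3$ and returns $a$ whenever at least $m$ of its arguments equal $a$.
- A *coset* operation is $xy^{-1}z$ for a group structure on $D$, not necessarily abelian.

The last three kinds are idempotent, that is, $f(a,\dots,a)=a$. When an idempotent $f$ is fixed, *closed* means closed under $f$. Closedness is preserved by conjunction, by projection and by fixing the values of variables.

We call $X$ an *$f$-backdoor* if all classes of all constraints with respect to $X$ are closed. Supersets of $f$-backdoors are $f$-backdoors. If $f$ is an idempotent polymorphism of $\Gamma$, then every strong backdoor into $\mathrm{CSP}(\Gamma)$ is an $f$-backdoor.

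**Proposition 1** ([2, 12, 20]). *Let $f$ be a near-unanimity operation of arity $m+1$, and let $Z$ be a finite set of variables.*

1. *A partial assignment extends to a member of a closed set $F\subseteq D^Z$ if and only if each of its restrictions to at most $m$ variables does.*
2. *Suppose that nonempty closed sets $Q_U\subseteq D^U$ are given for all $U\subseteq Z$ with $|U|\le m+1$, and that $Q_U$ projects onto $Q_{U'}$ whenever $U'\subseteq U$. Then some $\sigma\in D^Z$ satisfies $\sigma|_U\in Q_U$ for all $U$ with $|U|\le m$.*

**Proposition 2** ([4, 12]). *For a coset operation, the nonempty closed subsets of $D^S$ are exactly the left cosets of subgroups of $D^S$. Instances in which all constraints are closed can be solved in polynomial time.*

### 2.3 Backdoor-Treewidth

The *primal graph* $G$ has vertex set $V$, and every scope forms a clique. The *torso* of $X\subseteq V$ arises from $G[X]$ by turning the neighborhood $N(H)$ of each component $H$ of $G-X$ into a clique. The *width* of $X$ is the treewidth of its torso, and $0$ if $X$ is empty. The *backdoor-treewidth* of $I$ is the least width of a strong backdoor into $\mathrm{CSP}(\Gamma)$ [15].

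The following variant of the balanced separator lemma is standard (compare [19]).

**Lemma 1.** *Let $X$ have width at most $k$, let $c=k+1$, and let $B\subseteq V$. Every component $H$ of $G-X$ has $|N(H)|\le c$. Moreover, either some component of $G-X$ contains more than half of $B$, or there is a set $Q$ with $|Q|\le c$ such that no component of $G-Q$ contains more than half of $B$.*

*Proof.* Take a tree decomposition of the torso with bags of size at most $c$. Each $N(H)$ is a clique of the torso and so lies in a bag. Assign the vertices of $H$ to one such node, and assign each vertex of $X$ to a node whose bag contains it.

Choose a node $z$ such that each component of the tree minus $z$ receives at most half of $B$, and let $Q$ be its bag. Attaching a leaf with bag $N[H]$ at the node of each $H$ gives a tree decomposition of $G$. Hence a component of $G-Q$ either is a component of $G-X$ assigned to $z$, or has all its vertices assigned to one component of the tree minus $z$. ∎

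In a rooted tree decomposition, let $B_t$ be the bag of a node $t$, and let $A_t$ be its intersection with the parent bag ($A_t=\emptyset$ at the root). Let $U_t$ be the union of the bags in the subtree at $t$, minus $A_t$.

**Proposition 3** ([8]). *Given $G$ and $c\ge1$, one can compute in time $2^{O(c\log c)}|V|^{O(1)}$ a rooted tree decomposition in which every node $t$ satisfies the following.*

1. *$|A_t|\le c$.*
2. *If $A_t\ne\emptyset$, then $G[U_t]$ is connected and $N(U_t)=A_t$.*
3. *For every separation $(V_1,V_2)$ of $G$ with $|V_1\cap V_2|\le c$, one of $V_1,V_2$ contains at most $c$ vertices of $B_t$.*

## 3 From Width to Size

In this section we show that it suffices to handle backdoors of small size.

**Definition 1.** Let $f$ be idempotent. A *solver* for $f$ takes an instance $I$ and an integer $\ell\ge1$, runs in time $2^{2^{O(\ell)}}n^{O(1)}$, and either correctly decides whether $I$ is satisfiable or gives up. It may give up only if $I$ has no $f$-backdoor of size at most $\ell$.

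**Lemma 2.** *Suppose that $f$ has a solver. Then there is an algorithm that, given $I$ and $k$, runs in time $2^{2^{O(k^2)}}n^{O(1)}$ and either correctly decides $I$ or gives up. It gives up only if $I$ has no $f$-backdoor of width at most $k$.*

*Proof.* Constraints with empty scope are checked directly. Let $c=k+1$ and compute the decomposition of Proposition 3. Let $I_t$ consist of the constraints whose scope meets $U_t$. These scopes lie in $U_t\cup A_t$. We compute, from the leaves up, the set $P_t\subseteq D^{A_t}$ of assignments that extend to a solution of $I_t$. The set at the root decides $I$.

For $\tau\in D^{A_t}$, let $J$ be the instance on $B_t$ consisting of

- the constraints of $I_t$ whose scope meets $U_s$ for no child $s$ of $t$,
- the constraint $(A_s,P_s)$ for each child $s$, and
- unary constraints fixing $\tau$.

The sets $U_s$ are pairwise disjoint and nonadjacent, so $\tau\in P_t$ if and only if $J$ is satisfiable. We run the solver on $J$ with $\ell=c^2+2c$, and give up if it does. The running time and the correctness of all answers are immediate. It remains to show that if $I$ has an $f$-backdoor $X$ of width at most $k$, then $J$ has one of size at most $\ell$. If $|B_t|\le3c$, we take $B_t$ itself. So assume $|B_t|>3c$.

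**Claim 1.** *Some component $H$ of $G-X$ satisfies $|B_t\setminus H|\le c$.*

*Proof.* Apply Lemma 1 to $B_t$, and suppose that it yields a set $Q$. If a component $L$ of $G-Q$ contains more than $c$ vertices of $B_t$, then $(L\cup Q,V\setminus L)$ violates Proposition 3(3). Otherwise, add components to $Q$ one at a time until the union contains more than $c$ vertices of $B_t$. It then contains at most $2c$ of them. So $Q$ together with the remaining components contains more than $c$, which is again a violation.

Hence some component $H$ of $G-X$ contains more than half of $B_t$. Proposition 3(3), applied to $(N[H],V\setminus H)$, gives the claim. ∎

Define
$$Y=(B_t\setminus H)\ \cup\ \bigcup\{A_s : s\text{ is a child of }t\text{ and }U_s\cap N(H)\neq\emptyset\}.$$
At most $|N(H)|\le c$ children contribute, so $|Y|\le c+c^2$. Since $X\cap B_t\subseteq Y$, the original constraints in $J$ have closed classes with respect to $Y$. So do the unary constraints.

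Now consider $(A_s,P_s)$. If $A_s\subseteq Y$, its classes are singletons. Otherwise $A_s$ meets $H$ and $U_s$ avoids $N(H)$. As $U_s$ is connected and $N(U_s)=A_s$, this forces $U_s\subseteq H$. Thus every variable of $X$ occurring in $I_s$ lies in $A_s\cap Y$. Once values on $A_s\cap Y$ are fixed, the solutions of $I_s$ form a closed set, and the corresponding class of $P_s$ is its projection. Therefore $Y$ is an $f$-backdoor of $J$. ∎

## 4 Branching on Unknown Classes

In this section we construct solvers for semilattice and coset operations. Here and in Section 5 we put $M=d^\ell$. A constraint has at most $M$ classes with respect to a set of at most $\ell$ variables.

### 4.1 The Branching Lemma

A *selection* chooses a set $T_C\subseteq R$ for each constraint $C=(S,R)$. A solution *respects* the selection if it uses only chosen tuples. A selection is *consistent* if all $T_C$ are nonempty and any two have the same projection to their common variables. Repeatedly deleting tuples that have no match in another set takes polynomial time and loses no respecting solution. It ends with a consistent selection or with an empty set.

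**Definition 2.** A partition of $T\subseteq R$ *makes progress* with respect to $X$ if, for each part $P$, some class of $R$ meets $T$ but not $P$.

**Lemma 3.** *Let $f$ be idempotent. Suppose there is a polynomial-time decidable property of nonempty sets $T\subseteq R$, called being settled, such that the following hold.*

- **(S1)** *Given a consistent selection of settled sets, one can in polynomial time conclude either that $I$ is satisfiable or that no solution respects the selection.*
- **(S2)** *Given $\ell$ and an unsettled $T\subseteq R$, one can in time $2^{2^{O(\ell)}}n^{O(1)}$ list $2^{2^{O(\ell)}}$ partitions of $T$, each with $2^{2^{O(\ell)}}$ parts. For every $f$-backdoor $X$ of size at most $\ell$, some listed partition makes progress with respect to $X$.*

*Then $f$ has a solver.*

*Proof.* We describe a recursive procedure that takes a selection and a budget $b$. It reports *satisfiable*, reports *no respecting solution*, or gives up.

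1. Make the selection consistent. If a set becomes empty, report *no respecting solution*.
2. If all sets are settled, answer by (S1). Otherwise, if $b=0$, give up.
3. Choose an unsettled $T_C$. For each partition listed by (S2) and each of its parts, recurse with $T_C$ replaced by that part and with budget $b-1$.
4. If some call reports *satisfiable*, report the same. If all parts of one partition report *no respecting solution*, report the same. Otherwise give up.

All reports are correct, whether or not a small backdoor exists. We start with all tuples selected and $b=(d+1)^\ell$, so the running time is $2^{2^{O(\ell)}}n^{O(1)}$.

Let $X$ be an $f$-backdoor with $|X|\le\ell$. Consider a consistent selection and a set $Y$ that equals $X\cap S$ for some constraint $C=(S,R)$. By consistency, the projection $L_Y$ of $T_C$ to $Y$ is the same for all such $C$. Summing over these sets $Y$, put
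$$\Phi=\sum_Y|L_Y|\ \le\ \sum_{Y\subseteq X}d^{|Y|}\ \le\ (d+1)^\ell .$$
Step 3 is reached only if $\Phi\ge1$. No set $L_Y$ ever grows. Passing to a part of a partition that makes progress removes an element of $L_{X\cap S}$, so after Step 1 of that call either a set is empty or $\Phi$ has decreased. By induction, a call in which $b\ge\Phi$ after Step 1 does not give up. ∎

### 4.2 Semilattice Operations

**Lemma 4.** *Every semilattice operation $\wedge$ has a solver.*

*Proof.* Order $D$ by $a\le b$ if $a\wedge b=a$, and order tuples coordinatewise. Call $T\subseteq R$ settled if $\bigwedge T\in R$. In a consistent selection, the tuples $\bigwedge T_C$ agree on common variables. If all sets are settled, these tuples form a solution. This gives (S1).

For (S2), suppose $z=\bigwedge T\notin R$. Call $u\in R$ *tight* if it is the meet of a nonempty subset of $T$. This can be tested by taking the meet of all $t\in T$ with $t\ge u$. Let $u_1,\dots,u_q$ be the minimal tight tuples.

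Let $X$ be a $\wedge$-backdoor of size at most $\ell$, and put $Y=X\cap S$. The meet of two tight tuples from one class lies in that class and is tight. Hence $u_1,\dots,u_q$ lie in distinct classes, and $q\le M$. So if $q>M$ we may return the empty list. Otherwise we return the single partition of $T$ according to the value of
$$\pi(t)=\{j: u_j\le t\}.$$
It has at most $2^M$ parts. Each $t\in T$ is tight, so $\pi(t)\ne\emptyset$.

Suppose, for a contradiction, that the part $P$ with value $\pi$ meets every class that meets $T$. Then $P$ and $T$ have the same projection to $Y$. For $j\in\pi$ we have $z\le u_j\le\bigwedge P$, and $\bigwedge P$ agrees with $z$ on $Y$. Hence $u_j|_Y=z|_Y$. As the $u_j$ lie in distinct classes, $\pi$ consists of a single index $j$.

Let $R[\alpha]$ be a class meeting $T$. The tuple $z_\alpha=\bigwedge(T\cap R[\alpha])$ lies in $R[\alpha]$ and is tight, so $u_i\le z_\alpha$ for some $i$. Any $t\in P\cap R[\alpha]$ has $t\ge z_\alpha\ge u_i$, and therefore $i=j$. Thus
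$$u_j\le\bigwedge_\alpha z_\alpha=z\le u_j .$$
This gives $z=u_j\in R$, a contradiction. So the partition makes progress, and Lemma 3 applies. ∎

### 4.3 Coset Operations

**Lemma 5.** *Every coset operation $f$ has a solver.*

*Proof.* Call $T\subseteq R$ settled if the smallest coset containing $T$ is a subset of $R$. To test this, close $T$ under $f$ and stop if a tuple outside $R$ appears. For (S1), replace each constraint by this coset and apply Proposition 2. A solution of the new instance solves $I$, and every solution respecting the selection solves the new instance.

We turn to (S2). For a nonempty $P\subseteq R$ and $h\in D^S$, let $E_h=\{u\in P: uh\in P\}$. Let $\Pi(P)$ consist of the following partitions of $P$.

- The partition $\{E,P\setminus E\}$, for each nonempty $E\subsetneq P$ that equals $E_{g^{-1}g'}$ for at least $|P|^2/(2^{M+1}M^2)$ pairs $(g,g')\in P^2$.
- The partition into left cosets of the subgroup $K=\{h:Ph=P\}$, provided it has at most $M$ parts.

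There are at most $2^{M+1}M^2+1$ such partitions. They can be computed in polynomial time, because $K\subseteq u^{-1}P$ for any $u\in P$. Fix an $f$-backdoor $X$ of size at most $\ell$.

**Claim 2.** *If $P$ is a union of classes and is not a coset, then $\Pi(P)$ contains a partition into at least two parts, each of which is a union of classes.*

*Proof.* Write the classes in $P$ as $g_1H_1,\dots,g_rH_r$, where $r\le M$ and $H_1$ is a largest one of the subgroups $H_i$.

Suppose first that all $H_i$ are equal. Then $H_1\subseteq K$, so each class lies in one left coset of $K$. Hence these cosets partition $P$ into at most $M$ unions of classes. There are at least two of them, since $P$ is not a coset.

Otherwise $H_1\not\subseteq H_j$ for some $j$, and at least half of $H_1$ lies outside $H_j$. Every $h\in H_1$ is the identity on $X\cap S$. So for $u\in g_iH_i$, the tuple $uh$ lies in $P$ if and only if it lies in the class of $u$, that is, if and only if $h\in H_i$. Consequently, for $h\in H_1\setminus H_j$, the set $E_h$ is a union of classes that includes $g_1H_1$ and excludes $g_jH_j$.

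At least $|H_1|^2/2\ge|P|^2/(2M^2)$ pairs $g,g'\in g_1H_1$ satisfy $g^{-1}g'\in H_1\setminus H_j$. There are at most $2^M$ unions of classes. So one of them arises from enough pairs to be listed. ∎

Start from the partition $\{R\}$. Repeatedly take the first part $P$ that is not a coset and replace it by a member of $\Pi(P)$. We enumerate all partitions reachable in fewer than $M$ steps. There are $2^{O(M^2)}$ of them, each with at most $M^2$ parts. We return their restrictions to $T$, discarding empty parts.

By Claim 2, some sequence of choices keeps all parts unions of classes and increases their number at each step. It ends, after fewer than $M$ steps, in a partition of $R$ into cosets that are unions of classes. An unsettled $T$ meets at least two of these cosets, and each of them avoids the classes in the others. So the restriction to $T$ makes progress, and Lemma 3 applies. ∎

## 5 Near-Unanimity Operations

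In this section $f$ is a near-unanimity operation of arity $m+1$. We work with a known backdoor of logarithmic size, and the unknown small backdoor appears only in the analysis.

### 5.1 Sketches

**Lemma 6.** *In polynomial time one can either compute an $f$-backdoor $Z$ of size $O(\ell\log n)$ or correctly conclude that there is none of size at most $\ell$.*

*Proof.* For each constraint $(S,R)$ and all $t_0,\dots,t_m\in R$ with $f(t_0,\dots,t_m)\notin R$, record the set of variables on which $t_0,\dots,t_m$ do not all agree. By idempotence, a set of variables is an $f$-backdoor if and only if it meets every recorded set. There are at most $n^{m+1}$ recorded sets.

If $\ell$ variables meet all of them, then each step of the greedy algorithm hits at least a $1/\ell$ fraction of those that remain. It therefore finishes within $\ell(m+1)\ln n+1$ steps. ∎

Fix such a set $Z$ and put $\kappa=mM$.

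**Definition 3.** A set $F\subseteq D^Z$ is *simple* if it is a union of at most $M$ closed sets. The *sketch* $\mathrm{sk}(F)$ of any $F\subseteq D^Z$ consists of the assignments to at most $\kappa$ variables of $Z$ that extend to a member of $F$.

If a partial assignment extends to none of $M$ closed sets, then Proposition 1(1) gives at most $m$ witnessing variables for each of them. This proves the following.

**Observation 1.** *A partial assignment extends to a member of a simple set $F$ if and only if all its restrictions to at most $\kappa$ variables lie in $\mathrm{sk}(F)$.*

Sketches of unions are unions of sketches. The next lemma handles intersections.

**Lemma 7.** *There is a procedure Meet that takes families $\mathcal S_0,\dots,\mathcal S_m$ of assignments to at most $\kappa$ variables of $Z$ and returns such a family $\mathcal S$ in time $(d|Z|+2)^{O(M)}$. For all $F_0,\dots,F_m\subseteq D^Z$ with intersection $F$, the following hold.*

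1. *If $\mathcal S_i\supseteq\mathrm{sk}(F_i)$ for all $i$, then $\mathcal S\supseteq\mathrm{sk}(F)$.*
2. *If each $F_i$ is simple and $\mathcal S_i=\mathrm{sk}(F_i)$, then $\mathcal S=\mathrm{sk}(F)$.*

*Proof.* Let $w=\kappa+m(m+1)M+m+1$. By repeated deletion, compute the largest family $\mathcal H$ of assignments to at most $w$ variables of $Z$ such that

- (i) every member with at most $\kappa$ variables lies in all $\mathcal S_i$,
- (ii) $\mathcal H$ is closed under restriction, and
- (iii) every member with fewer than $w$ variables can be extended within $\mathcal H$ to any further variable of $Z$.

Return the members with at most $\kappa$ variables. As $w=O(M)$, the time bound holds. Under the hypothesis of the first statement, the restrictions of members of $F$ to at most $w$ variables satisfy (i)–(iii), which proves that statement.

For the second statement, let $\tau\in\mathcal S$. We must extend $\tau$ to a member of $F$. Write each $F_i$ as a union of at most $M$ closed sets $F_{ij}$. For $\pi\in\mathcal H$, let $\Lambda(\pi)$ be the set of pairs $(i,j)$ such that $\pi$ extends to a member of $F_{ij}$. By (i), (ii) and Observation 1, $\Lambda(\pi)$ contains a pair for every $i$. Extending $\pi$ can only shrink $\Lambda(\pi)$.

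Start with $\pi=\tau$. As long as $\pi$ has an extension in $\mathcal H$ by at most $m$ variables that strictly shrinks $\Lambda(\pi)$, pass to that extension. This happens at most $(m+1)M$ times, so the final $\pi$ has at most $w-m-1$ variables. For each $i$, choose $(i,j)\in\Lambda(\pi)$ and let $F_i'$ be the closed set of members of $F_{ij}$ that extend $\pi$.

For $U\subseteq Z$ with $|U|\le m+1$, take the members of $\mathcal H$ that extend $\pi$ and have domain $\mathrm{dom}(\pi)\cup U$. Let $\mathcal H_U$ be the set of their restrictions to $U$. By (ii) and (iii), $\mathcal H_U$ is nonempty and projects onto $\mathcal H_{U'}$ for $U'\subseteq U$. Let $Q_U$ be the closure of $\mathcal H_U$ under $f$. Closure commutes with projection, so Proposition 1(2) yields $\sigma\in D^Z$ with $\sigma|_U\in Q_U$ whenever $|U|\le m$.

For $|U|\le m$, the choice of $\pi$ ensures that $\mathcal H_U$ lies in the projection of each $F_i'$ to $U$. That projection is closed, so it contains $Q_U$. By Proposition 1(1), $\sigma\in F_i'$ for all $i$. Hence $\sigma\in F$, and $\sigma$ extends $\tau$. ∎

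### 5.2 Adding Constraints One at a Time

**Lemma 8.** *Every near-unanimity operation has a solver.*

*Proof.* Compute $Z$ by Lemma 6, or give up. Let $C_1,\dots,C_q$ be the constraints, and let $\Sigma_j\subseteq D^V$ be the set of assignments satisfying $C_1,\dots,C_j$. For a partial assignment $\rho$ on $V$, define
$$F_j(\rho)=\{s|_Z : s\in\Sigma_j\text{ and }s\text{ extends }\rho\}.$$

We need two properties of these sets. First, if $I$ has an $f$-backdoor $X$ of size at most $\ell$, then every $F_j(\rho)$ is simple. Indeed, the values on $X$ divide $\Sigma_j$ into at most $M$ closed sets, and these stay closed when we fix $\rho$ and project.

Second, let $y_0,\dots,y_m$ be distinct variables assigned by $\rho$, and let $\rho-y$ denote $\rho$ with $y$ removed. Then
$$F_j(\rho)=\bigcap_{i=0}^m F_j(\rho-y_i).\tag{1}$$
The inclusion from left to right is clear. Conversely, let $\sigma$ lie in the intersection, with witnesses $s_0,\dots,s_m\in\Sigma_j$. They all agree on the $f$-backdoor $Z$, so $s=f(s_0,\dots,s_m)$ lies in $\Sigma_j$ and $s|_Z=\sigma$. At each variable assigned by $\rho$, at most one witness differs from $\rho$. So $s$ extends $\rho$.

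An *estimate* for $(j,\rho)$ is a family that contains $\mathrm{sk}(F_j(\rho))$, and that equals it if $I$ has an $f$-backdoor of size at most $\ell$.

**Claim 3.** *Given estimates for $(j,\rho')$ for all $\rho'$ with at most $m$ variables, an estimate for any $(j,\rho)$ can be computed with $O(n^{m+1})$ calls to Meet.*

*Proof.* Let $v_1,\dots,v_r$ be the variables of $\rho$. For $0\le i\le r$ and $A\subseteq\{v_{i+1},\dots,v_r\}$ with $|A|\le m$, let $\rho_{i,A}$ be the restriction of $\rho$ to $\{v_1,\dots,v_i\}\cup A$. We compute estimates for all $\rho_{i,A}$ in order of increasing $i$. For $i=0$ they are given.

Let $i\ge1$. If $|A|<m$, then $\rho_{i,A}=\rho_{i-1,A\cup\{v_i\}}$. If $|A|=m$, then removing any one of the $m+1$ variables of $A\cup\{v_i\}$ from $\rho_{i,A}$ leaves $\rho_{i-1,A'}$, where $A'$ consists of the other $m$. By (1) and Lemma 7, one call to Meet gives the estimate. Finally, $\rho=\rho_{r,\emptyset}$. ∎

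For $j=0,\dots,q$, we store estimates for all $(j,\rho)$ in which $\rho$ has at most $m$ variables. For $j=0$, the sketch consists of the assignments to at most $\kappa$ variables of $Z$ that are compatible with $\rho$. For $j\ge1$ we have
$$F_j(\rho)=\bigcup_t F_{j-1}(\rho\cup t),$$
where $t$ ranges over the tuples of $C_j$ compatible with $\rho$. So we take the union of the estimates supplied by Claim 3.

If the estimate for $(q,\emptyset)$ is empty, then $I$ is unsatisfiable, and we say so. Otherwise we extend $\rho=\emptyset$ one variable at a time, using Claim 3 to keep the estimate for $(q,\rho)$ nonempty. If this produces a total assignment that satisfies $I$, we report that $I$ is satisfiable. In every other case we give up. If an $f$-backdoor of size at most $\ell$ exists, an estimate is nonempty exactly when $\rho$ extends to a solution, so we do not give up.

The running time is $n^{O(m)}(d|Z|+2)^{O(M)}$ with $|Z|=O(\ell\log n)$. Since $(\ln n)^a\le a!\,n$ for every integer $a\ge 0$, this is $2^{2^{O(\ell)}}n^{O(1)}$. ∎

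## 6 Constant Polymorphisms and Finite Languages

A language without idempotent polymorphisms of the above kinds may become hard when variables are fixed. We first remove this difficulty, and then complete the proofs of our results.

### 6.1 Retracting the Domain

**Lemma 9.** *Let $e$ be a unary polymorphism of $\Gamma$ with $e\circ e=e$. In polynomial time one can compute a set $Y\subseteq V$ that is contained in every strong backdoor into $\mathrm{CSP}(\Gamma)$, and such that $I$ is satisfiable if and only if it has a solution mapping $V\setminus Y$ into $e(D)$.*

*Proof.* For a tuple $t$ and a set $W$, let $t^W$ agree with $t$ on $W$ and with $e\circ t$ elsewhere. Then $(t^W)^{W'}=t^{W\cap W'}$. If $X$ is a strong backdoor, then $t^X\in R$ for every constraint $(S,R)$ and every $t\in R$.

Start with $Y=\emptyset$. While some constraint has a tuple $t\in R$ with $t^Y\notin R$, find a smallest $W$ with $Y\cap S\subseteq W\subseteq S$ and $t^W\in R$, and add $W$ to $Y$. Such a set exists, as $W=S$ qualifies, and a smallest one is found by comparing $t$ with each tuple of $R$. The set $Y$ grows in every round.

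If $Y\subseteq X$ before a round, then $t^{W\cap X}=(t^W)^X\in R$, and minimality gives $W\subseteq X$. So $Y\subseteq X$ throughout. At the end, $s^Y$ is a solution whenever $s$ is. ∎

### 6.2 Separating Tractable Parts

Let $\Gamma$ be finite and tractable, with maximum arity $p$. Choose a unary polymorphism $e$ with smallest image. After replacing it by a power, we have $e\circ e=e$. The restriction $\Gamma'$ of $\Gamma$ to $e(D)$ is a tractable core.

Let $\Gamma^*$ be the finite set of relations on $e(D)$ of arity at most $p$ that are closed under all idempotent polymorphisms of $\Gamma'$. By Bulatov, Jeavons and Krokhin [5], every finite set of relations closed under the idempotent polymorphisms of a tractable core is tractable. Hence $\mathrm{CSP}(\Gamma^*)$ is in P.

Apply Lemma 9, and delete every tuple that gives a variable outside $Y$ a value outside $e(D)$. This preserves satisfiability and the primal graph. Say that a set $Q$ *resolves* a constraint $(S,R)$ of the new instance if $|S\setminus Q|\le p$ and all residuals under $Q$ belong to $\Gamma^*$.

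This property depends only on $Q\cap S$. It can be tested in polynomial time by grouping the tuples of $R$. It is preserved when $Q$ grows, because $\Gamma^*$ is closed under substituting values. Every strong backdoor of the original instance contains $Y$, and therefore resolves all constraints.

A pair $(Q,L)$ is *clean* if $L$ is a possibly empty union of components of $G-Q$ and $Q$ resolves every constraint whose scope meets $L$.

**Lemma 10.** *Given a nonempty $W\subseteq V$ and an integer $c$, one can in time $2^{O(c)}n^{O(1)}$ either find a clean pair $(Q,L)$ with $|Q|\le c$ and $W\subseteq L$, or fail. The algorithm does not fail if some set $X$ resolves all constraints and $W$ lies in a component $H$ of $G-X$ with $|N(H)|\le c$.*

*Proof.* For $Q\subseteq V\setminus W$, let $L(Q)$ be the set of vertices reachable from $W$ in $G-Q$. For $F\subseteq V\setminus W$, let $\lambda(F)$ be the least size of such a set $Q$ with $L(Q)\cap F=\emptyset$. A maximum flow computation yields the minimum cut $Q_F$ closest to $W$, which satisfies $L(Q_F)\subseteq L(Q)$ for every minimum cut $Q$ (see [7, Chapter 8]). Consequently $\lambda(F\cup\{v\})>\lambda(F)$ for every $v\in L(Q_F)\setminus W$.

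We branch, starting from $F=\emptyset$. If $\lambda(F)>c$, abandon the branch. If $(Q_F,L(Q_F))$ is clean, return it. Otherwise take a constraint whose scope $S$ meets $L(Q_F)$ and which $Q_F$ does not resolve. Choose $p+1$ variables of $S\cap L(Q_F)$, or all of them if there are fewer. For each chosen variable outside $W$, recurse with that variable added to $F$. The depth is at most $c+1$, which gives the running time.

Suppose that $X$ and $H$ exist and $F\subseteq X$. Then $N(H)$ shows that $\lambda(F)\le c$. The chosen constraint is resolved by $X$ but not by $Q_F$, and $S\subseteq L(Q_F)\cup Q_F$. So $X$ meets $S\cap L(Q_F)$. Since $|S\setminus X|\le p$, one of the chosen variables lies in $X$, and hence outside $W$. Thus some branch maintains $F\subseteq X$ until it returns a clean pair. ∎

### 6.3 Proofs of the Main Results

**Proof of Theorem 2.** We try $k=0,1,2,\dots$ in turn and put $c=k+1$. Constraints with empty scope are checked directly. For $K\subseteq V$ with $|N(K)|<4c$, the *table* of $K$ is the set of assignments to $N(K)$ that extend to $K$ so as to satisfy all constraints meeting $K$. The table of $V$ decides the instance. We compute tables recursively.

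If $|N[K]|\le4c$, we use brute force. Otherwise choose $B$ with $N(K)\subseteq B\subseteq N[K]$ and $|B|=4c$, so that $B$ meets $K$. We look for a clean pair $(Q,L)$ with $|Q|\le c$ such that every component of $G-Q$ outside $L$ contains at most $2|B|/3$ vertices of $B$. There are two attempts.

- For each partition $B=B_0\cup B_1\cup B_2$ with $|B_1|,|B_2|\le2|B|/3$, use maximum flow to search for a set $Q$ of size at most $c$ with $Q\cap B=B_0$ that separates $B_1$ from $B_2$. Take $L=\emptyset$.
- Apply Lemma 10 to each $W\subseteq B$ with $|W|>|B|/2$.

This takes time $2^{O(c)}n^{O(1)}$. Components that each contain at most half of $B$ can be divided into two groups that each contain at most two thirds of $B$. So by Lemma 1, one of the attempts succeeds if the backdoor-treewidth is at most $k$. If both fail, we move on to the next $k$.

Let $B'=B\cup(Q\cap K)$, so $|B'|\le5c$. Each component $K'$ of $G[K\setminus B']$ has $N(K')\subseteq B'$ and lies within one component of $G-Q$.

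- If that component is outside $L$, then every neighbor of $K'$ lies in $Q$ or is a vertex of $B$ in that component. So $|N(K')|\le c+8c/3<4c$, and we compute the table of $K'$ recursively.
- If it is inside $L$, consider a constraint with scope $S$ meeting $K'$. It is resolved by $Q$, and $Q\cap S\subseteq B'$, so it is resolved by $B'$. Thus, for each assignment to $B'$, extendability to $K'$ is an instance of $\mathrm{CSP}(\Gamma^*)$.

For each of the at most $d^{5c}$ assignments to $B'$, we test extendability to every $K'$ and check the constraints that meet $K$ and lie within $B'$. Projecting the successful assignments to $N(K)$ gives the table of $K$.

The recursive calls receive disjoint subsets of $K\setminus B$, so there are $O(|V|)$ calls in total. The running time is $2^{O(k)}n^{O(1)}$. ∎

**Proof of Theorem 1.** Suppose that $\Gamma$ has a constant polymorphism with value $a$. Apply Lemma 9 and assign $a$ to all variables outside $Y$. Since $Y$ lies in every strong backdoor, the remaining primal graph is a subgraph of a torso of treewidth $k$. Dynamic programming over an approximate tree decomposition solves this instance in time $2^{O(k)}n^{O(1)}$ [7, 14].

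In the other cases, the polymorphism $f$ has a solver by Lemma 4, 5 or 8. Run the algorithm of Lemma 2 for $k=0,1,2,\dots$ until it answers. Every strong backdoor into $\mathrm{CSP}(\Gamma)$ is an $f$-backdoor, so it answers at the latest when $k$ reaches the backdoor-treewidth. ∎

**Proof of Corollary 1.** Instances of $\mathrm{CSP}(\Gamma)$ have backdoor-treewidth $0$, so fixed-parameter tractability implies that $\Gamma$ is tractable.

Conversely, let $\Gamma$ be tractable. If $\mathrm P=\mathrm{NP}$, there is nothing to prove. Otherwise, by Schaefer's theorem [21, 22], every finite subset of $\Gamma$ has one of six polymorphisms: the two constants, minimum, maximum, majority, or $x+y+z \bmod 2$. One of them is a polymorphism of all of $\Gamma$, for otherwise six violating relations would form a finite counterexample. Theorem 1 covers all six. ∎

## 7 Concluding Remarks

For the classical families of tractable languages, and for all tractable Boolean languages, the hardness of detecting backdoors does not prevent their use in FPT algorithms. Our algorithms decide satisfiability only. Unlike the algorithm of [15] for finite languages, they do not return a backdoor of optimal width.

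We have not settled all infinite tractable languages on three or more elements. General Mal'tsev languages and languages of bounded width are natural next cases. By Lemma 2, for any idempotent polymorphism it suffices to find an algorithm parameterized by backdoor size. It also remains open whether the running time in Theorem 1 can be made single-exponential.
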